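\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Poincar\'e inequalities for products of convex densities]{Dimension-free Poincar\'e and Brascamp--Lieb inequalities for products of generalised Cauchy and convex densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp Brascamp--Lieb inequality for every product of even densities $\omega_i^{-\beta_i}$, where $\omega_i$ is convex, depends on $n_i$ linear forms, and $\beta_i\geq n_i+1$. The curvature tensors of the factors add up, as they do for log-concave measures. There is no condition on the ambient dimension, on the number of factors or on the way they overlap. In particular, for such exponents, the optimal weighted Poincar\'e inequality of a product of generalised Cauchy measures survives conditioning on any linear subspace. We also treat smaller exponents and give an application to heavy-tailed gradient fields.
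\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Among heavy-tailed distributions, the generalised Cauchy measures, with density proportional to $(1+|x|^2)^{-\beta}$ on $\R^n$, play the part of the Gaussian measure. The densities $\omega^{-\beta}$, with $\omega$ convex, play the part of the log-concave ones. Bobkov and Ledoux \cite{BobLed} turned this analogy into weighted Poincar\'e inequalities. A sharp form is due to Nguyen \cite{Ngu}: if $d\mu\propto\omega^{-\beta}dx$, with $\Hess\omega>0$ and $\beta\geq n+1$, then
\begin{equation}\label{eq:ngu}
\Var_\mu(f)\leq\int\Big\langle\Big((\beta-1)\frac{\Hess\omega}{\omega}\Big)^{-1}\nabla f,\nabla f\Big\rangle\,d\mu .
\end{equation}
This is the heavy-tailed counterpart of the inequality of Brascamp and Lieb \cite{BL}. For $\omega=1+|x|^2$, the best constant is known for all $\beta>n/2$ from the spectral analysis of Denzler and McCann \cite{DMc}; see also \cite{BJM,BGS}. Huguet \cite{Hug} derived it from an integrated curvature-dimension criterion. He also went below $n+1$ for potentials $\omega$ whose Hessian is bounded from above and from below.

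The analogy breaks down on one essential point. A product of log-concave densities is log-concave, and the Hessians of the potentials add up. This is why the Brascamp--Lieb inequality applies to systems with many interacting variables. Convex measures have no such stability: the density $(1+x_1^2)^{-\beta}(1+x_2^2)^{-\beta}$ does not even have convex level sets. Moreover, the results above need an exponent which grows with the ambient dimension.

Some products can be handled by other means. Independent factors are covered by tensorisation. Perturbation arguments, as in \cite{CCG}, give constants which depend on the size of the perturbation. Symmetry is known to help. On the line, an even unimodal factor does not increase the Poincar\'e constant of an even measure (see \cite{BK}). For even data, one may insert a rotationally invariant weight, such as a Cauchy density, in Pr\'ekopa's theorem \cite{CR,CE}. Finally, some mixtures of Gaussian densities can be studied through their mixing law \cite{BS}.

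Our aim is to show that, for even potentials, additivity holds in full. Throughout the article, $\Phi:\R^n\to\R$ and $\omega_1,\dots,\omega_k:\R^n\to(0,\infty)$ are smooth, even and convex. Each $\omega_i$ depends on at most $n_i\geq1$ linear forms. In other words, $\omega_i=\omega_i\circ P_i$ for an orthogonal projection $P_i$ of rank at most $n_i$. We consider a probability measure
\begin{equation}\label{eq:mu}
d\mu\propto e^{-\Phi}\prod_{i=1}^k\omega_i^{-\beta_i}\,dx,\qquad \beta_i>0 .
\end{equation}
The choice $\Phi=0$ is allowed, and the projections $P_i$ are arbitrary.

\begin{theorem}\label{thm:main}
Assume that $\beta_i\geq n_i+1$ for all $i$, and that
\[
T=\Hess\Phi+\sum_{i=1}^k(\beta_i-1)\frac{\Hess\omega_i}{\omega_i}
\]
is positive definite at every point. Then every smooth bounded function $f$ satisfies
\[
\Var_\mu(f)\leq\int\langle T^{-1}\nabla f,\nabla f\rangle\,d\mu .
\]
\end{theorem}

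No symmetry is required of $f$. For even potentials, the case $k=0$ is the Brascamp--Lieb inequality, and the case $k=1$, $\Phi=0$ is \eqref{eq:ngu}. The coefficients $\beta_i-1$ are optimal. With these coefficients, the thresholds $n_i+1$ are optimal for $n_i\geq2$. If the $\omega_i$ are not even, the inequality fails for $n=1$ and $k=2$, even up to a multiplicative constant.

Exponents below $n_i+1$ are allowed under a pinching condition (Theorem \ref{thm:pinch}). For Cauchy factors, the result reads as follows. For $m\geq1$ and $\beta>\max(1,m/2)$, put $d=\beta-m/2$ and
\[
\lambda(m,\beta)=\left\{
\begin{array}{ll}
2(\beta-1)&\text{if}\quad \beta\geq m+1,\\[2pt]
4(\beta-m/2-1)&\text{if}\quad m/2+2\leq\beta\leq m+1,\\[2pt]
2(\beta-1)\min\big\{1,\frac{2d^2}{2m+d^2}\big\}&\text{otherwise.}
\end{array}\right.
\]

\begin{theorem}\label{thm:cauchy}
Let $A_i:\R^n\to\R^{n_i}$ be linear maps whose kernels intersect in $\{0\}$. Let $\omega_i(x)=1+|A_ix|^2$ and $\beta_i>\max(1,n_i/2)$. For a smooth bounded function $F$ on $\prod_i\R^{n_i}$, set $f(x)=F(A_1x,\dots,A_kx)$. Then
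\[
\Var_\mu(f)\leq\sum_{i=1}^k\frac{1}{\lambda(n_i,\beta_i)}\int\omega_i(x)\,|\nabla_iF(A_1x,\dots,A_kx)|^2\,d\mu(x).
\]
\end{theorem}

The first two lines in the definition of $\lambda(m,\beta)$ are the exact spectral gap of a single Cauchy measure on $\R^m$ \cite{DMc,Hug}. In these two ranges, the optimal inequality for independent Cauchy vectors therefore remains true after conditioning on any linear subspace, and after any even log-concave change of density. In the third range we do not reach the optimal constant. For $m\geq2$, our value is the exact gap $d^2$ multiplied by $1-(2-d)^2/(2m+d^2)$.

The proof represents $\mu$ as a mixture of the log-concave measures with potentials $\Phi+\sum_i\sigma_i\omega_i$. Mixtures of this kind appear, for quadratic potentials, in \cite{BobLed} and \cite{BS}. The main step is a strengthening of the Brascamp--Lieb inequality for each component, in which every term $\sigma_i\omega_i$ is charged only for its own dimension $n_i$ (Proposition \ref{prop:key}). It makes the mixing law log-concave. It also shows that the Brascamp--Lieb deficit of the components pays for the whole variance created by the mixing. For a single term, this strengthening is the dimensional inequality of Bolley, Gentil and Guillin \cite{BGG}, which needs no symmetry. For several terms, we use the moment-coordinate method of OpenAI's proof of the logarithmic Brunn--Minkowski inequality \cite{OAI}; see \cite{LSX,AKU} for related developments. We prove what we need of this method, so no result of these preprints is assumed.

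The article is organised as follows. Section \ref{sec:second} deals with log-concave measures, through an integrated criterion of second order. Section \ref{sec:mix} decomposes the variance along the mixture. In Section \ref{sec:wPI} we prove the two theorems, range by range, and discuss their optimality. Section \ref{sec:1d} applies them to one-dimensional factors indexed by the edges of a graph.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A second-order integrated criterion}\label{sec:second}

We use the classical Brascamp--Lieb inequality in the following form \cite{BL,BobLed0}. Let $\pi=e^{-\Psi}dx$ be a probability measure on an open convex set, with $\Psi$ smooth and $\Hess\Psi>0$. Then, for every smooth bounded $h$,
\begin{equation}\label{eq:BL}
\Var_\pi(h)\leq\int\langle(\Hess\Psi)^{-1}\nabla h,\nabla h\rangle\,d\pi .
\end{equation}
We shall also use repeatedly that, for a positive definite matrix $H$,
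\begin{equation}\label{eq:dual}
\langle H^{-1}w,w\rangle=\sup_v\big\{2\langle w,v\rangle-H(v,v)\big\}.
\end{equation}

In this section, $\nu=e^{-V}dx$ is a probability measure on $\R^n$, where $V$ is smooth and even, and $\Hess V\geq\varepsilon\,\id$ for some $\varepsilon>0$. We write $\E$ for the integral against $\nu$.

\subsection{Moment coordinates}
The next lemma belongs to the theory of moment measures \cite{CK,Kla,Fat}. We include a proof because the support of $\nu$ is unbounded.

\begin{lemma}\label{lem:moment}
There is a smooth function $\varphi$ on $\R^n$, with $0<\Hess\varphi\leq(4/\varepsilon)\,\id$, such that $\nabla\varphi$ is a diffeomorphism of $\R^n$ which pushes $e^{-\varphi}dz$ forward to $\nu$.
\end{lemma}

\begin{proof}
For $R\geq1$, let $\nu_R$ be $\nu$ conditioned on the centred ball of radius $R$. It has a smooth positive density on this ball, and its barycentre is $0$. By \cite[Theorem 1.1]{BB}, there is a smooth convex $\varphi_R$, unique up to translation, whose gradient is a diffeomorphism from $\R^n$ onto the open ball and pushes $e^{-\varphi_R}dz$ forward to $\nu_R$. We translate it so that $\nabla\varphi_R(0)=0$. It is then even, by uniqueness, and
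\begin{equation}\label{eq:MA}
\log\det\Hess\varphi_R=-\varphi_R+V(\nabla\varphi_R)+\text{constant}.
\end{equation}

We bound its Hessian by Caffarelli's second-difference argument. Fix $h\neq0$ and let $D(z)=\varphi_R(z+h)+\varphi_R(z-h)-2\varphi_R(z)$. By convexity,
\[
0\leq D(z)\leq\langle\nabla\varphi_R(z+h)-\nabla\varphi_R(z-h),h\rangle .
\]
Since $\nabla\varphi_R$ is monotone and maps onto the ball, $\nabla\varphi_R(z)-Rz/|z|$ tends to $0$ at infinity. So $D$ tends to $0$ at infinity and attains its maximum at some point $z$. There, $\nabla\varphi_R(z\pm h)=x\pm v$ for $x=\nabla\varphi_R(z)$ and some vector $v$, and $\Hess D\leq0$. As $\log\det$ is concave and increasing, \eqref{eq:MA} gives
\[
\varepsilon|v|^2\leq V(x+v)+V(x-v)-2V(x)\leq D(z)\leq2|v||h| .
\]
Hence $D\leq4|h|^2/\varepsilon$, and so $\Hess\varphi_R\leq(4/\varepsilon)\,\id$.

Next, convexity and evenness give
\[
|\langle\nabla\varphi_R(z),y\rangle|\leq\varphi_R(y)-\varphi_R(0)+\langle\nabla\varphi_R(z),z\rangle .
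\]
Integrate against $e^{-\varphi_R}dz$. The left-hand side becomes $\int|\langle x,y\rangle|\,d\nu_R\geq c|y|$, with $c>0$ independent of $R$, and the last term becomes $n$. Thus
\[
c|y|-n\leq\varphi_R(y)-\varphi_R(0)\leq2|y|^2/\varepsilon .
\]
Since $\int e^{-\varphi_R}=1$, the numbers $\varphi_R(0)$ are bounded. Along a sequence $R\to\infty$, the functions $\varphi_R$ converge in $C^1_{\mathrm{loc}}$ to a convex function $\varphi$ with $(4/\varepsilon)$-Lipschitz gradient. By dominated convergence, $\nabla\varphi$ pushes $e^{-\varphi}dz$ forward to $\nu$.

By Caffarelli's regularity theory, in the form given in \cite{CF}, the gradient of a convex function which transports one positive locally H\"older probability density on $\R^n$ to another is a $C^{1,\alpha}_{\mathrm{loc}}$ diffeomorphism. Schauder estimates for the Monge--Amp\`ere equation then show that $\varphi$ is smooth.
\end{proof}

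Let $\psi$ be the Legendre transform of $\varphi$. We set
\[
g=\Hess\psi,\qquad \tau=g^{-1}=(g^{pq}),\qquad S_{pqr}=\partial_{pqr}\psi .
\]
Then $\tau\leq(4/\varepsilon)\,\id$, so $g$ is a complete Riemannian metric on $\R^n$. Until the end of Subsection \ref{sub:crit}, repeated indices are summed, and indices are raised with $g$. Norms and scalar products of tensors also refer to $g$. Derivatives are ordinary partial derivatives in $x$. In particular, $\partial_pg^{ab}=-S_p{}^{ab}$.

The change of variables formula reads $V=x^a\partial_a\psi-\psi-\log\det g$. Therefore
\begin{equation}\label{eq:dV}
\partial_pV=g_{pa}x^a-g^{ab}S_{abp}.
\end{equation}
For a vector field $X$, let $\delta X=X^p\partial_pV-\partial_pX^p$. Then $\E[h\,\delta X]=\E[X^p\partial_ph]$ whenever $h$ or $X$ has compact support. From \eqref{eq:dV} we get, for every covector field $w$,
\begin{equation}\label{eq:delta}
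\delta(\tau w)=x^aw_a-g^{ab}\partial_aw_b .
\end{equation}
The non-negative Laplacian of the weighted manifold $(\R^n,g,\nu)$ is thus
\[
\cA h=\delta(\tau\nabla h)=x^a\partial_ah-g^{ab}\partial_{ab}h .
\]
We let $\cA$ act on the components of a tensor as on scalar functions. Differentiating this formula and \eqref{eq:dV}, we obtain
\begin{align}
\partial_p(\cA h)&=\cA(\partial_ph)+\partial_ph+S_p{}^{ab}\partial_{ab}h,\label{eq:comm}\\
\partial_{pq}V&=\cA(g_{pq})+g_{pq}+S_{pab}S_q{}^{ab}.\label{eq:ddV}
\end{align}

\subsection{The criterion}\label{sub:crit}
The usual integrated Bochner formula uses the curvature $\Hess V$ once. The following estimate uses it a second time. In substance, this estimate, its sum-of-squares proof and the density lemma which follows it come from \cite{OAI}.

\begin{prop}\label{prop:second}
For $u\in C_c^\infty(\R^n)$, set
\[
B=\Hess u,\qquad X=\tau\nabla(\cA u-u),\qquad G=\delta X=(\cA^2-\cA)u,\qquad N=\tau B\tau B\tau .
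\]
For every smooth $h$, we have
\begin{equation}\label{eq:rep}
\E[Gh]=\E[X^p\partial_ph]=\E\tr(\tau B\tau\Hess h).
\end{equation}
Moreover,
\begin{equation}\label{eq:second}
\E[G^2]\geq\E\big[\Hess V(X,X)+\tr(N\Hess V)\big].
\end{equation}
\end{prop}

\begin{proof}
All the integrands below have compact support. By \eqref{eq:comm},
\[
X^p=g^{pa}\cA(\partial_au)+S^{pab}B_{ab}.
\]
Fix $p$ and apply \eqref{eq:delta} to $w_b=g^{pa}B_{ab}$. This shows that $X^p$ is the image under $\delta$ of the vector field $(B^{pq})_q$. Hence, for every smooth $h$,
\begin{equation}\label{eq:row}
\E[X^ph]=\E[B^{pq}\partial_qh],
\end{equation}
and \eqref{eq:rep} follows.

Since $\partial_q(\delta X)=\delta(\partial_qX)+X^p\partial_{pq}V$, we have
\[
\E[G^2]=\E[X^q\partial_qG]=\E\big[\partial_qX^p\partial_pX^q+\Hess V(X,X)\big].
\]
The tensor $M_{pq}=g_{pa}\partial_qX^a=\partial_{pq}(\cA u-u)-S_{pqa}X^a$ is symmetric, so $\partial_qX^p\partial_pX^q=|M|^2$. It remains to prove that $\E|M|^2\geq\E[N^{pq}\partial_{pq}V]$.

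Let $C_{pqr}=\partial_{pqr}u$. At a given point, choose linear coordinates in which $g$ is the identity and $B$ is diagonal, with entries $y_p$. At this point, and without summation,
\begin{align*}
\partial_rB^{pq}&=C_{pqr}-(y_p+y_q)S_{pqr},\\
\partial_rN^{pq}&=(y_p+y_q)C_{pqr}-(y_p^2+y_py_q+y_q^2)S_{pqr}.
\end{align*}
The two scalars
\[
J=\sum_{p,q,r}y_pS_{pqr}C_{pqr},\qquad K=\sum_{p,q,r}(y_p^2+y_py_q)S_{pqr}^2
\]
are complete contractions, so they do not depend on these coordinates.

We have $\langle M,B\rangle=g^{qb}\,\partial_b(\partial_pu)\,\partial_qX^p$. We integrate by parts, use \eqref{eq:row} and \eqref{eq:comm}, and integrate by parts again:
\begin{align*}
\E\langle M,B\rangle
&=\E\big[X^p\cA(\partial_pu)\big]=\E\big[B^{pq}\partial_q\cA(\partial_pu)\big]\\
&=\E\big[B^{pq}\cA(B_{pq})+|B|^2+J\big]\\
&=\E\big[g^{ra}(\partial_rB^{pq})C_{pqa}+|B|^2+J\big]=\E\big[|C|^2+|B|^2-J\big].
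\end{align*}
In the same way, \eqref{eq:ddV} gives
\begin{align*}
\E[N^{pq}\partial_{pq}V]
&=\E\big[g^{ra}(\partial_rN^{pq})S_{pqa}+|B|^2+N^{pq}S_{pab}S_q{}^{ab}\big]\\
&=\E\big[|B|^2+2J-K\big].
\end{align*}
Combining these two identities, we find
\[
\E|M|^2-\E[N^{pq}\partial_{pq}V]=\E\big[|M-B|^2+2|C|^2-4J+K\big].
\]
Since $C$ and $S$ are symmetric, we may symmetrise the coefficients of $J$ and $K$ in $p,q,r$. Then
\begin{align*}
2|C|^2-4J+K={}&2\sum_{p,q,r}\Big(C_{pqr}-\frac{y_p+y_q+y_r}{3}S_{pqr}\Big)^2\\
&+\frac1{18}\sum_{p,q,r}\big[(y_p-y_q)^2+(y_q-y_r)^2+(y_r-y_p)^2\big]S_{pqr}^2,
\end{align*}
which is non-negative.
\end{proof}

\begin{lemma}\label{lem:dense}
For every even $h\in L^2(\nu)$, we have
\[
\Var_\nu(h)=\sup\big\{2\E[Gh]-\E[G^2]\ :\ G=(\cA^2-\cA)u,\ u\in C_c^\infty(\R^n)\big\}.
\]
\end{lemma}

\begin{proof}
Every such $G$ has mean zero. So it is enough to show that $h-\E h$ lies in the closure of these functions. On a complete weighted manifold, all the powers of the Laplacian are essentially self-adjoint on $C_c^\infty$ \cite{Che}. Hence $C_c^\infty$ is a core for the self-adjoint operator $\cA^2-\cA$, and the closure in question is the orthogonal complement of its kernel.

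Let $u$ belong to this kernel. Choose $u_j\in C_c^\infty$ with $u_j\to u$ and $(\cA^2-\cA)u_j\to0$ in $L^2(\nu)$. By \eqref{eq:rep},
\[
\E|\Hess u_j|^2=\E[u_j(\cA^2-\cA)u_j]\longrightarrow0 .
\]
So the distributional Hessian of $u$ vanishes, and $u$ is affine. Since $\nu$ and $h$ are even, $h-\E h$ is orthogonal to every affine function.
\end{proof}

\subsection{Sums of convex potentials}
For the smaller exponents, we need a pinching condition. We say that a convex function $U$ satisfies \eqref{eq:H}, with $\kappa>0$, if
\begin{equation}\label{eq:H}
\langle\nabla U(x),v\rangle^2\leq\kappa\,\langle\nabla U(x),x\rangle\,\Hess U(x)(v,v)\qquad\text{for all }x,v\in\R^n.\tag{$H_\kappa$}
\end{equation}
This condition is unchanged when $U$ is multiplied by a positive constant. It plays no role in Theorem \ref{thm:main}, which only uses the case $t_i=1$ below.

\begin{prop}\label{prop:key}
Assume that $V=\Phi+\sum_{i=1}^kU_i$ up to an additive constant. Here $\Hess\Phi\geq\varepsilon\,\id$, and each $U_i$ is smooth, even, convex and depends on at most $n_i$ linear forms. Then
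\[
m_i:=\E\langle\nabla U_i,x\rangle\in[0,n_i].
\]
Let $t_i\in[0,1]$. If $t_i=1$, set $\gamma_i=1$. If $t_i<1$, assume that $U_i$ satisfies $(H_{\kappa_i})$ and set $\gamma_i=(1+(1-t_i)/\kappa_i)^{-1}$. Let $H=\Hess\Phi+\sum_it_i\Hess U_i$. Then, for every smooth bounded $f$ and every $\theta\in\R^k$,
\begin{equation}\label{eq:key}
\Var_\nu\Big(f+\sum_i\theta_iU_i\Big)\leq\E\langle H^{-1}\nabla f,\nabla f\rangle+\sum_i\gamma_im_i\theta_i^2 .
\end{equation}
\end{prop}

\begin{proof}
An even convex function is minimal at $0$. So $\langle\nabla U_i,x\rangle\geq0$ and $0\leq U_i-U_i(0)\leq V-V(0)$. In particular, $U_i\in L^2(\nu)$.

\emph{Step 1: the bound on $m_i$.} Write $U_i=U_i\circ P_i$. The image of $\nu$ under $P_i$ has a density $e^{-U_i}\zeta$ on the range of $P_i$. The function $\zeta$ is finite and even, and it is log-concave by Pr\'ekopa's theorem \cite{Pre}. So it is non-increasing along rays from the origin. For $a>1$, a change of variables then gives $\int e^{-U_i(ay)}\zeta(y)\,dy\geq a^{-n_i}$. Hence
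\[
\int\frac{e^{-U_i(y)}-e^{-U_i(ay)}}{a-1}\,\zeta(y)\,dy\leq\frac{1-a^{-n_i}}{a-1}.
\]
The integrand is non-negative, and Fatou's lemma gives $m_i\leq n_i$ as $a\downarrow1$.

\emph{Step 2: a trace bound.} Write $H_i=\Hess U_i$. By convexity,
\[
|\nabla U_i(x)|\leq\langle\nabla U_i(x),x\rangle+\max_{|y|\leq1}U_i(y)-U_i(0),
\]
so $\E|\nabla U_i|<\infty$. Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty$ takes its values in $[0,1]$ and equals $1$ near $0$. Integrating $\chi_R\,\cA U_i$ by parts, we get
\[
\E[\chi_R\tr(\tau H_i)]=\E[\chi_R\langle\nabla U_i,x\rangle]-\E\langle\tau\nabla\chi_R,\nabla U_i\rangle .
\]
The last term is $O(1/R)$, because $\tau$ is bounded. Therefore $\E\tr(\tau H_i)\leq m_i$.

\emph{Step 3: even functions.} Assume that $f$ is even, and let $h=f+\sum_i\theta_iU_i$. Take $G$, $X$, $B$ and $N$ as in Proposition \ref{prop:second}. By \eqref{eq:rep}, the number $\ell_i=\E[GU_i]$ has two expressions:
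\[
\ell_i=\E\langle X,\nabla U_i\rangle=\E\tr(\tau B\tau H_i).
\]
The last trace is the Hilbert--Schmidt product of $H_i^{1/2}\tau B\tau^{1/2}$ and $H_i^{1/2}\tau^{1/2}$. By the Cauchy--Schwarz inequality and Step 2,
\[
\ell_i^2\leq m_i\,\E\tr(NH_i).
\]
Under $(H_{\kappa_i})$, the first expression also gives $\ell_i^2\leq\kappa_im_i\,\E[H_i(X,X)]$. So, for every value of $t_i$,
\[
\ell_i^2\leq\gamma_im_iQ_i,\qquad\text{where}\quad Q_i=\E\big[\tr(NH_i)+(1-t_i)H_i(X,X)\big]\geq0 .
\]
As $\tr(N\Hess\Phi)\geq0$, inequality \eqref{eq:second} implies $\E[G^2]\geq\E[H(X,X)]+\sum_iQ_i$. Consequently,
\begin{align*}
2\E[Gh]-\E[G^2]&\leq\E\big[2\langle X,\nabla f\rangle-H(X,X)\big]+\sum_i(2\theta_i\ell_i-Q_i)\\
&\leq\E\langle H^{-1}\nabla f,\nabla f\rangle+\sum_i\gamma_im_i\theta_i^2 .
\end{align*}
Lemma \ref{lem:dense} now gives \eqref{eq:key}.

\emph{Step 4: general functions.} Split $f$ into its even part $f_e$ and its odd part $f_o$. The left-hand side of \eqref{eq:key} equals $\Var_\nu(f_e+\sum_i\theta_iU_i)+\Var_\nu(f_o)$. Since $H(-x)=H(x)$, the energy of $f$ is the sum of the energies of $f_e$ and $f_o$. We apply Step 3 to $f_e$. We apply \eqref{eq:BL} to $f_o$, together with $\Hess V\geq H$.
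\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Variance decomposition}\label{sec:mix}

We return to the measure \eqref{eq:mu}. In this section we assume that $\Hess\Phi\geq\varepsilon\,\id$ for some $\varepsilon>0$. Since $\Gamma(\beta)\,\omega^{-\beta}=\int_0^\infty\sigma^{\beta-1}e^{-\sigma\omega}d\sigma$, the measure $\mu$ is the law of $x$ when the pair $(x,\sigma)\in\R^n\times(0,\infty)^k$ has density proportional to
\begin{equation}\label{eq:joint}
e^{-\Phi(x)}\prod_i\sigma_i^{\beta_i-1}e^{-\sigma_i\omega_i(x)}.
\end{equation}
Put $U_i=\sigma_i\omega_i$. The conditional law of $x$ given $\sigma$, and the law of $\sigma$, are
\[
d\nu_\sigma=\frac{1}{Z(\sigma)}e^{-\Phi-\sum_iU_i}\,dx,\qquad d\pi\propto Z(\sigma)\prod_i\sigma_i^{\beta_i-1}\,d\sigma .
\]
Proposition \ref{prop:key} applies to each $\nu_\sigma$. We write $m_i(\sigma)$ for the corresponding numbers $m_i$.

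\begin{prop}\label{prop:mix}
Let $s_i,t_i\in[0,1]$. Assume that $\beta_i>1$ whenever $t_i>0$, and that $\omega_i$ satisfies $(H_{\kappa_i})$ whenever $t_i<1$. Define $\gamma_i$ as in Proposition \ref{prop:key}. Assume that, for all $i$ and all $\sigma$,
\begin{equation}\label{eq:crit}
\gamma_im_i(\sigma)\leq D_i(\sigma):=s_i(\beta_i-s_i)+(1-s_i)\int U_i\,d\nu_\sigma .
\end{equation}
Set $c_i=t_i(\beta_i-1)$. Then every smooth bounded $f$ satisfies
\begin{equation}\label{eq:goal}
\Var_\mu(f)\leq\int\langle T_c^{-1}\nabla f,\nabla f\rangle\,d\mu,\qquad T_c=\Hess\Phi+\sum_ic_i\frac{\Hess\omega_i}{\omega_i}.
\end{equation}
\end{prop}

\begin{proof}
Let $H_\sigma=\Hess\Phi+\sum_it_i\sigma_i\Hess\omega_i$, and set
\[
a(\sigma)=\int f\,d\nu_\sigma,\qquad \cE(\sigma)=\int\langle H_\sigma^{-1}\nabla f,\nabla f\rangle\,d\nu_\sigma .
\]
The functions $Z$ and $a$ are smooth, and $a$ is bounded. We have
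\begin{equation}\label{eq:total}
\Var_\mu(f)=\int\Var_{\nu_\sigma}(f)\,d\pi+\Var_\pi(a).
\end{equation}

\emph{Step 1: the mixing law is log-concave.} We use the coordinates $\xi_i=\sigma_i^{s_i}$ if $s_i>0$, and $\xi_i=\log\sigma_i$ if $s_i=0$. They range over an open convex set. In these coordinates, $\pi$ has density $e^{-\Psi}$, with
\[
\Psi=-\log Z-\sum_i(\beta_i-s_i)\log\sigma_i+\text{constant}.
\]
Follow a straight line in the variable $\xi$, and let $\theta_i=\sigma_i'/\sigma_i$ at a given point. Then $\sigma_i''=(1-s_i)\theta_i^2\sigma_i$ and $(\log\sigma_i)''=-s_i\theta_i^2$. With $U_\theta=\sum_i\theta_iU_i$, we find
\[
\Psi''=\sum_iD_i\theta_i^2-\Var_{\nu_\sigma}(U_\theta),\qquad a'=-\Cov_{\nu_\sigma}(f,U_\theta).
\]
Apply \eqref{eq:key} to $f-U_\theta$, and use \eqref{eq:crit}. Expanding the variance, we obtain
\begin{equation}\label{eq:pay}
2a'-\Psi''\leq\cE(\sigma)-\Var_{\nu_\sigma}(f).
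\end{equation}
The case $f=0$ shows that $\Psi$ is convex.

\emph{Step 2: the variance of the mixing.} For $\eta>0$, let $\Psi_\eta=\Psi+\eta|\xi|^2$ and $d\pi_\eta\propto e^{-\Psi_\eta}d\xi$. Inequality \eqref{eq:pay} holds for every velocity vector. So \eqref{eq:dual} gives
\[
\langle(\Hess\Psi_\eta)^{-1}\nabla a,\nabla a\rangle\leq\cE(\sigma)-\Var_{\nu_\sigma}(f).
\]
We apply \eqref{eq:BL} to $\pi_\eta$ and let $\eta\downarrow0$. This yields $\Var_\pi(a)\leq\int(\cE-\Var_{\nu_\sigma}(f))\,d\pi$. In view of \eqref{eq:total},
\begin{equation}\label{eq:half}
\Var_\mu(f)\leq\int\cE\,d\pi .
\end{equation}

\emph{Step 3: averaging over $\sigma$.} Fix $x$ and let $Y=T_c^{-1}\nabla f$. For every vector $v$, we have $2\langle\nabla f,v\rangle=2T_c(Y,v)$. We apply Young's inequality to each term of $T_c$:
\[
2\langle\nabla f,v\rangle-H_\sigma(v,v)\leq\Hess\Phi(Y,Y)+\sum_{i:\,t_i>0}\frac{c_i^2}{t_i\sigma_i\omega_i^2}\Hess\omega_i(Y,Y).
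\]
By \eqref{eq:dual}, the right-hand side is an upper bound for $\langle H_\sigma^{-1}\nabla f,\nabla f\rangle$. Under \eqref{eq:joint}, and given $x$, the variable $\sigma_i$ has the Gamma law with shape $\beta_i$ and rate $\omega_i(x)$. When $t_i>0$, the conditional mean of $1/\sigma_i$ is thus $\omega_i/(\beta_i-1)$. So the conditional mean of the upper bound is exactly $T_c(Y,Y)=\langle T_c^{-1}\nabla f,\nabla f\rangle$. Together with \eqref{eq:half}, this proves \eqref{eq:goal}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weighted Poincar\'e inequalities}\label{sec:wPI}

We now check \eqref{eq:crit} for one factor at a time. Our choice of $(s_i,t_i)$ depends neither on $\Phi$ nor on the other factors, so the three cases below can be combined freely.

For the same reason, the strong convexity of $\Phi$ can be removed. Assume only that $\Phi$ is convex and that $T_c$ is positive definite. We apply Proposition \ref{prop:mix} with $\Phi+\varepsilon|x|^2/2$, bound $(T_c+\varepsilon\,\id)^{-1}$ by $T_c^{-1}$, and let $\varepsilon\downarrow0$. Monotone and dominated convergence give \eqref{eq:goal} for $\mu$.

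\subsection{Convex factors}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $s_i=t_i=1$. Then $\gamma_i=1$ and $D_i=c_i=\beta_i-1$. Condition \eqref{eq:crit} holds, because $m_i(\sigma)\leq n_i\leq\beta_i-1$.
\end{proof}

\subsection{Pinched convexity}

\begin{theorem}\label{thm:pinch}
Assume that, for each $i$, one of the following holds:
\begin{enumerate}
\item $\beta_i\geq n_i+1$, and $c_i=\beta_i-1$;
\item $\beta_i<n_i+1$, the function $\omega_i$ satisfies $(H_{\kappa_i})$, and
\[
c_i=\beta_i-1-\kappa_i(n_i+1-\beta_i)>0 .
\]
\end{enumerate}
If $T_c$ is positive definite, then \eqref{eq:goal} holds for every smooth bounded $f$.
\end{theorem}

\begin{proof}
In the second case, we have $\beta_i>1$. Take $s_i=1$ and $t_i=c_i/(\beta_i-1)\in(0,1)$. Then
\[
\frac1{\gamma_i}=1+\frac{n_i+1-\beta_i}{\beta_i-1}=\frac{n_i}{\beta_i-1},
\]
so $\gamma_im_i(\sigma)\leq\beta_i-1=D_i$.
\end{proof}

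Suppose that $\omega$ is even and that $\rho_-\id\leq\Hess\omega\leq\rho_+\id$ on the subspace on which it depends, with $\rho_->0$. Since $\nabla\omega(x)=\big(\int_0^1\Hess\omega(rx)\,dr\big)x$, we have $|\nabla\omega|^2\leq\rho_+\langle\nabla\omega,x\rangle$. So \eqref{eq:H} holds with $\kappa=\rho_+/\rho_-$. For a single factor on $\R^n$, we obtain the lower bound
\[
\rho_-\big(\beta-1-\kappa(n+1-\beta)\big)
\]
on the spectral gap with weight $\omega$. The bound of \cite{Hug}, which does not require evenness, has the coefficient $(n\kappa-1)/(n-1)\geq\kappa$ in place of $\kappa$.

\subsection{Cauchy factors and small exponents}

Let $\omega_i=1+|A_ix|^2$. This function satisfies $(H_1)$, by the Cauchy--Schwarz inequality, so $\gamma_i=1/(2-t_i)$. Besides, $\langle\nabla U_i,x\rangle=2\sigma_i|A_ix|^2\leq2U_i$. Hence \eqref{eq:crit} holds as soon as
\begin{equation}\label{eq:quad}
\frac{m}{2-t_i}\leq s_i(\beta_i-s_i)+(1-s_i)\frac m2\qquad\text{for all }m\in[0,n_i].
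\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
We first show that \eqref{eq:goal} holds with $c_i=\lambda(n_i,\beta_i)/2$. In the first two ranges, we take the parameters used for Theorem \ref{thm:pinch}, with $\kappa_i=1$. In the third range, $d=\beta_i-n_i/2$ belongs to $(0,2)$, and we take
\[
s_i=\frac d2,\qquad t_i=\min\Big\{1,\frac{2d^2}{2n_i+d^2}\Big\}.
\]
Both sides of \eqref{eq:quad} are affine in $m$, and the inequality is clear at $m=0$. At $m=n_i$, the right-hand side equals $n_i/2+d^2/4$. The left-hand side increases with $t_i$, and it takes this same value at $t_i=2d^2/(2n_i+d^2)$. So \eqref{eq:quad} holds.

Write $\lambda_i=\lambda(n_i,\beta_i)$. We have $T_c(v,v)\geq\sum_i\lambda_i|A_iv|^2/\omega_i$, so $T_c$ is positive definite. Moreover,
\[
2\langle\nabla f,v\rangle-T_c(v,v)\leq\sum_i\Big(2\langle\nabla_iF,A_iv\rangle-\frac{\lambda_i}{\omega_i}|A_iv|^2\Big)\leq\sum_i\frac{\omega_i}{\lambda_i}|\nabla_iF|^2 .
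\]
We conclude with \eqref{eq:dual} and \eqref{eq:goal}.
\end{proof}

The choice $s_i=t_i=0$ satisfies \eqref{eq:quad} for every $\beta_i>0$. So a Cauchy factor with any positive exponent may be included, with $c_i=0$. Keeping only the first term of $T_c$, we get a perturbation theorem for the unweighted Poincar\'e inequality.

\begin{coro}[Heavy-tailed perturbations]\label{cor:pert}
Assume that $\Hess\Phi\geq\rho\,\id$, with $\rho>0$. Assume that, for each $i$, either $\beta_i\geq n_i+1$ or $\omega_i$ has the form $1+|A_ix|^2$. Then every smooth bounded $f$ satisfies
\[
\rho\Var_\mu(f)\leq\int|\nabla f|^2\,d\mu .
\]
\end{coro}

This is the constant given by the Bakry--\'Emery criterion for $e^{-\Phi}$ alone. Yet the Hessian of the full potential $\Phi+\sum_i\beta_i\log\omega_i$ may be arbitrarily negative.

\subsection{Optimality}

Take $k=1$, $\Phi=0$ and $\omega_1=1+|x|^2$. Then \eqref{eq:goal} states that the spectral gap of the Cauchy measure, with weight $1+|x|^2$, is at least $2c_1$. By \cite{DMc}, or \cite[Theorem 1.1]{Hug}, this gap is $2(\beta-1)$ for $\beta\geq n+1$. For $n\geq2$, it is $4(\beta-n/2-1)$ when $n/2+2\leq\beta\leq n+1$, and it is $(\beta-n/2)^2$ when $n/2<\beta\leq n/2+2$. So the coefficients in Theorem \ref{thm:main}, and the first two values of $\lambda$, cannot be improved. For $n\geq2$ and $\beta<n+1$, the gap is strictly smaller than $2(\beta-1)$. So the threshold in Theorem \ref{thm:main} cannot be lowered.

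The factors must share a centre of symmetry. On $\R$, take $\Phi=0$ and $\omega_\pm=1+(x\mp a)^2$, both with exponent $\beta\geq2$, and let $a\to\infty$. The total mass of $(\omega_+\omega_-)^{-\beta}$ is at least of order $a^{-2\beta}$. Hence $\mu([-a/2,a/2])=O(a^{1-2\beta})$. Let $f(x)=\chi(x/a)$, where $\chi$ is smooth, odd and equal to $1$ on $[1/2,\infty)$. On $[-a/2,a/2]$, we have $T^{-1}=O(a^2)$ and $f'^2=O(a^{-2})$. Therefore
\[
\Var_\mu(f)\longrightarrow1,\qquad\text{whereas}\qquad\int T^{-1}f'^2\,d\mu=O(a^{1-2\beta})\longrightarrow0 .
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{One-dimensional factors}\label{sec:1d}

When each factor depends on a single linear form, the assumption of Theorem \ref{thm:main} is $\beta_i\geq2$, in every dimension. Gradient fields are the basic example. Consider a finite connected graph with a root $o$, and fix an orientation $e=(e_-,e_+)$ of each edge. For a real function $\phi$ on the vertices with $\phi(o)=0$, let $\eta_e=\phi(e_+)-\phi(e_-)$. Let $\omega:\R\to(0,\infty)$ be smooth and even, with $\omega''\geq\rho>0$, and set
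\[
d\mu\propto\prod_e\omega(\eta_e)^{-\beta}\prod_{v\neq o}d\phi(v).
\]
The interaction $\beta\log\omega$ need not be convex, and it may grow only logarithmically.

\begin{coro}[Gradient fields]\label{cor:grad}
Let $\beta\geq2$. On every finite connected graph, and for every smooth bounded function $F$ of $\eta=(\eta_e)_e$,
\begin{equation}\label{eq:grad}
\rho(\beta-1)\Var_\mu(F)\leq\sum_e\int\omega(\eta_e)\,(\partial_eF)^2\,d\mu .
\end{equation}
If $\omega(t)=1+t^2$, then every smooth $F$ with $|\partial_eF|\leq L_e$ for all $e$ satisfies
\begin{equation}\label{eq:lip}
\Var_\mu(F)\leq\frac1{2\beta-3}\sum_eL_e^2 .
\end{equation}
\end{coro}

\begin{proof}
We apply Theorem \ref{thm:main} with one factor for each edge. We have
\[
T(v,v)\geq\rho(\beta-1)\sum_e\frac{(v(e_+)-v(e_-))^2}{\omega(\eta_e)},
\]
which is positive definite because the graph is connected and $v(o)=0$. Then \eqref{eq:grad} follows from \eqref{eq:dual}, as in the proof of Theorem \ref{thm:cauchy}.

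Now let $\omega(t)=1+t^2$, so that $\rho=2$. The odd function $\chi_R(t)=R\tanh(t/R)$ satisfies $|\chi_R'|\leq1$ and $|t\chi_R'(t)|\leq|\chi_R(t)|$. Applying \eqref{eq:grad} to $\chi_R(\eta_e)$, we get
\[
2(\beta-1)\int\chi_R(\eta_e)^2\,d\mu\leq1+\int\chi_R(\eta_e)^2\,d\mu .
\]
Letting $R\to\infty$ gives $\int\eta_e^2\,d\mu\leq1/(2\beta-3)$, that is, $\int\omega(\eta_e)\,d\mu\leq2(\beta-1)/(2\beta-3)$. In particular, $F\in L^2(\mu)$. We obtain \eqref{eq:lip} by applying \eqref{eq:grad} to $\chi_R\circ F$ and letting $R\to\infty$.
\end{proof}

On a tree, the increments are independent, and \eqref{eq:lip} is an equality for $F=\sum_eL_e\eta_e$. The corollary shows that the cycles of the graph never make this bound worse. For instance, the average of a Lipschitz function of $\eta_e$ over $N$ edges has variance $O(1/N)$, uniformly in the graph. Such behaviour cannot be expected from every even unimodal interaction, since some of them exhibit phase coexistence at zero tilt \cite{BiK}.

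One question is left open. We do not know whether, for $m\geq2$, the third value of $\lambda(m,\beta)$ in Theorem \ref{thm:cauchy} can be replaced by the exact gap $(\beta-m/2)^2$ of a single factor.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AKU} S. Armeniakos, A. V. Kolesnikov and J. Ulivelli. A centroaffine perspective on improved Brascamp--Lieb and dimensional Brunn--Minkowski inequalities. arXiv:2611.08283, 2026.

\bibitem{BGS} D. Bakry, I. Gentil and G. Scheffer. Sharp Beckner-type inequalities for Cauchy and spherical distributions. \emph{Studia Math.} 251, 2020.

\bibitem{BK} F. Barthe and B. Klartag. Spectral gaps, symmetries and log-concave perturbations. arXiv:1907.01823, 2019.

\bibitem{BB} R. J. Berman and B. Berndtsson. Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties. \emph{Ann. Fac. Sci. Toulouse Math.} 22, 2013.

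\bibitem{BiK} M. Biskup and R. Koteck\'y. Phase coexistence of gradient Gibbs states. \emph{Probab. Theory Related Fields} 139, 2007.

\bibitem{BobLed0} S. G. Bobkov and M. Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} 10, 2000.

\bibitem{BobLed} S. G. Bobkov and M. Ledoux. Weighted Poincar\'e-type inequalities for Cauchy and other convex measures. \emph{Ann. Probab.} 37, 2009.

\bibitem{BGG} F. Bolley, I. Gentil and A. Guillin. Dimensional improvements of the logarithmic Sobolev, Talagrand and Brascamp--Lieb inequalities. \emph{Ann. Probab.} 46, 2018.

\bibitem{BJM} M. Bonnefont, A. Joulin and Y. Ma. Spectral gap for spherically symmetric log-concave probability measures, and beyond. \emph{J. Funct. Anal.} 270, 2016.

\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22, 1976.

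\bibitem{BS} D. Brydges and T. Spencer. Fluctuation estimates for sub-quadratic gradient field actions. \emph{J. Math. Phys.} 53, 2012.

\bibitem{CCG} P. Cattiaux, P. Cordero-Encinar and A. Guillin. Weak functional inequalities for perturbed measures. arXiv:2603.07790, 2026.

\bibitem{Che} P. R. Chernoff. Essential self-adjointness of powers of generators of hyperbolic equations. \emph{J. Funct. Anal.} 12, 1973.

\bibitem{CE} D. Cordero-Erausquin and A. Eskenazis. Concavity principles for weighted marginals. arXiv:2506.16941, 2025.

\bibitem{CF} D. Cordero-Erausquin and A. Figalli. Regularity of monotone transport maps between unbounded domains. \emph{Discrete Contin. Dyn. Syst.} 39, 2019.

\bibitem{CK} D. Cordero-Erausquin and B. Klartag. Moment measures. \emph{J. Funct. Anal.} 268, 2015.

\bibitem{CR} D. Cordero-Erausquin and L. Rotem. Improved log-concavity for rotationally invariant measures of symmetric convex sets. \emph{Ann. Probab.} 51, 2023.

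\bibitem{DMc} J. Denzler and R. J. McCann. Fast diffusion to self-similarity: complete spectrum, long-time asymptotics, and numerology. \emph{Arch. Ration. Mech. Anal.} 175, 2005.

\bibitem{Fat} M. Fathi. Stein kernels and moment maps. \emph{Ann. Probab.} 47, 2019.

\bibitem{Hug} B. Huguet. Poincar\'e inequalities and integrated curvature-dimension criterion for generalised Cauchy and convex measures. arXiv:2302.02684, 2023.

\bibitem{Kla} B. Klartag. Logarithmically-concave moment measures I. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116, Springer, 2014.

\bibitem{LSX} Y. Liu, Q. Sun and G. Xiong. The centered logarithmic Brunn--Minkowski inequality. arXiv:2610.10152, 2026.

\bibitem{Ngu} V. H. Nguyen. Dimensional variance inequalities of Brascamp--Lieb type and a local approach to dimensional Pr\'ekopa's theorem. \emph{J. Funct. Anal.} 266, 2014.

\bibitem{OAI} OpenAI. The logarithmic Brunn--Minkowski conjecture. Preprint, 23 September 2026, \texttt{github.com/openai/math}.

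\bibitem{Pre} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 1973.

\end{thebibliography}
\end{document}
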